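\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Qmax}{Q_{\max}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\numberwithin{equation}{section}
\title[Rings of quotients and Galois theory]{Rings of quotients and Galois theory for finite dimensional Hopf actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  For a module algebra over an arbitrary finite dimensional Hopf
  algebra, we prove that the action extends to the maximal and to the
  Martindale rings of quotients.  We then establish Kharchenko's Galois
  correspondence for X--outer actions of all finite dimensional Hopf
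  algebras on prime algebras, removing the pointedness hypothesis from
  the theorem of Masuoka and Yanai.  Both results come from a theorem
  on essential extensions of modules twisted by coefficient comodules.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we solve two problems about the action of a finite
dimensional Hopf algebra $H$ on an algebra $A$.  The first asks whether
the action extends to the maximal and Martindale rings of quotients of
$A$.  We show that it always does, in a unique way
(Theorem~\ref{Extension}).  The second asks whether Kharchenko's Galois
theory of prime rings holds for $H$.  More precisely, let $A$ be prime
with extended centroid $K$ and symmetric ring of quotients $Q_s$, and
assume the action is X--outer, i.e. the centralizer of $A$ in $Q_s\#H$
is $K$.  We prove that $K$ is $H$--stable and that taking centralizers
gives a bijection
\begin{align*}
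  \left\{\begin{array}{c}\text{rationally complete subalgebras}\\
     A^H\subseteq U\subseteq A\end{array}\right\}
  \longleftrightarrow
  \left\{\begin{array}{c}\text{$H$--comodule subalgebras}\\
     K\subseteq\Lambda\subseteq K\#H\end{array}\right\}
\end{align*}
(Theorem~\ref{Galois}).  There is no condition on the ground field or
on the coradical of $H$, and no finiteness condition on $A$.

The extension problem goes back to Cohen \cite{Cohen}, who extended the
action to the smaller ring of quotients built from $H$--stable ideals
only, and to Montgomery \cite{Montgomery:Biinvertible}, who solved it
for the Martindale rings when $H$ is pointed.  See also
\cite[Section 6.4]{Montgomery:Book}, \cite{MontgomerySchneider}, and
\cite{Rumynin} for the maximal ring.  Skryabin and Van Oystaeyen
\cite{SkryabinVanOystaeyen} solved it for Artinian classical rings of
quotients.  What was missing in general is the continuity of the
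action, which we prove in Theorem~\ref{Continuity}.  The Galois
correspondence is due to Kharchenko for finite groups and restricted
Lie algebras \cite{Kharchenko:Book}.  After the work of Milinski
\cite{Milinski}, Yanai \cite{Yanai}, and Westreich and Yanai
\cite{WestreichYanai}, it was proved for finite dimensional pointed
Hopf algebras by Masuoka and Yanai \cite{MasuokaYanai}.  To our
knowledge this is the best earlier result for general prime algebras.
Among semisimple Hopf algebras over $\mathbb{C}$ it covers only group
algebras.

In the pointed case one argues by induction along the coradical
filtration, starting from automorphisms.  We replace this induction by
a twisting which resembles that in Kaygun and Khalkhali's bivariant theory
\cite{KaygunKhalkhali}.  They twist each of two variables by its own
coefficient comodule, on which no anti-Yetter--Drinfeld condition is
imposed, and study the morphisms between the twisted objects.  They
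also pass from $A$ to an $H$--category of equivariant modules.  We
twist $A$--modules and work with the
groups $\Hom_A(M\otimes V,M'\otimes V')$.  An analogue of
their degree zero para-cyclic operator appears, but cyclic
cohomology does not.  The freedom in the coefficients is what matters,
since our main argument alternates between the comodules $H$ and
$H/k1$.  It shows that twisting preserves the essential extensions of a
large class of modules (Theorem~\ref{Essential}).

Twisted modules, and the comparison of $M\otimes H$ with a sum of
copies of $M$, were used under finiteness hypotheses in
\cite{Skryabin, SkryabinVanOystaeyen}, and in categorical form in
\cite{EtingofOstrik}.  The use of essential extensions for finite group
actions is explained in \cite{Passman:Maschke}.  Our computations with
integrals in the last two sections adapt the trace form arguments of
\cite{Kharchenko:Book, Milinski, Yanai, MasuokaYanai}.  We do not treat
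infinite dimensional Hopf algebras, for which Theorem~\ref{Essential}
is false, or the Galois theory of actions which are not X--outer.

The sections are arranged as follows.  In Section~\ref{Coefficients} we
set up modules with coefficients, and in Section~\ref{EssentialSection}
we prove the theorem on essential extensions.  In
Section~\ref{Quotients} we apply it to the module $A$ and extend the
action to rings of quotients.  In Section~\ref{Outer} we apply it to
bimodules and obtain the structure of X--outer actions, including the
primeness of $A\#H$ and $A^H$.  In Section~\ref{Correspondence} we
prove the Galois correspondence.  We then specialize it to free
algebras, on which every finite dimensional Hopf algebra has an
X--outer action.

We fix a field $k$ and a Hopf algebra $H$ over $k$ of finite dimension
$N$.  Its antipode $S$ is then invertible.  Algebras and subalgebras
are unital, $A$ is a left $H$--module algebra with action $h\cdot a$,
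and ``stable'' means stable under this action.  Modules are left
modules unless we say otherwise.  A coefficient comodule is a finite
dimensional right $H$--comodule, with coaction
$v\mapsto v_{(0)}\otimes v_{(1)}$.  We write $M^d$ for a direct sum of
$d$ copies of $M$.  Standard facts on Hopf algebras can be found in
\cite{Montgomery:Book}.

\section{The category of modules with coefficients}
\label{Coefficients}

This section collects the formal properties of twisting.  The formulas
resemble those of the last face map, the para-cyclic operator and the
$H$--category structure of \cite[Sections 4 and 6]{KaygunKhalkhali}.

\begin{defn}
  Let $M$ be an $A$--module and $V$ be a coefficient comodule.  We make
  $M\otimes V$ into an $A$--module by
  \begin{align*}
    a(m\otimes v)=(v_{(1)}\cdot a)m\otimes v_{(0)}.
  \end{align*}
\end{defn}

This construction is functorial and exact in both variables.

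\begin{lem}\label{Formal}
  Let $V$ and $W$ be coefficient comodules.
  \begin{enumerate}
  \item We have $M\otimes k=M$ and
    $(M\otimes V)\otimes W=M\otimes(V\otimes W)$ as $A$--modules.
  \item There is an isomorphism
    $\Hom_A(M\otimes V,M')\cong\Hom_A(M,M'\otimes V^*)$ which is
    natural in the $A$--modules $M$ and $M'$.
  \item We have $V\otimes H\cong H^{\dim V}$ as comodules.  In
    particular $V$ embeds in $H^{\dim V}$.
  \end{enumerate}
\end{lem}

\begin{proof}
  The first equality in (1) is clear.  On both sides of the second, $a$
  sends $m\otimes v\otimes w$ to
  $(v_{(1)}w_{(1)}\cdot a)m\otimes v_{(0)}\otimes w_{(0)}$.  The
  coaction on $V^*$ is defined by
  $\xi_{(0)}(v)\xi_{(1)}=\xi(v_{(0)})S(v_{(1)})$.  The evaluation
  $V^*\otimes V\to k$ and the coevaluation $k\to V\otimes V^*$ are then
  colinear, and by (1) they induce the counit and the unit of the
  adjunction in (2).  For (3), the bijection
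  $v\otimes h\mapsto v_{(0)}\otimes v_{(1)}h$ transforms the diagonal
  coaction into the coaction on the second factor, and $V$ is the
  subcomodule $V\otimes1$ of $V\otimes H$.
\end{proof}

An $A$--module $M$ is called equivariant if it is also an $H$--module
and $h(am)=(h_{(1)}\cdot a)(h_{(2)}m)$.  Stable left ideals of $A$ are
examples.

\begin{lem}\label{Equivariant}
  Let $M$ and $M'$ be equivariant modules.
  \begin{enumerate}
  \item The operator $\tau(m\otimes v)=v_{(1)}m\otimes v_{(0)}$ is an
    isomorphism of $A$--modules $M^{\dim V}\to M\otimes V$, where in
    the source $A$ acts on the first factor only.
  \item $\Hom_A(M,M')$ is an $H$--module under
    $(h\cdot f)(m)=h_{(2)}f(S^{-1}(h_{(1)})m)$, and
    $h(f(m))=(h_{(2)}\cdot f)(h_{(1)}m)$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Both $\tau(am\otimes v)$ and $a\tau(m\otimes v)$ are equal to
  $(v_{(1)}\cdot a)(v_{(2)}m)\otimes v_{(0)}$, and the inverse of
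  $\tau$ is $m\otimes v\mapsto S(v_{(1)})m\otimes v_{(0)}$.  The
  formula in (2) defines an $H$--action on $\Hom_k(M,M')$.  If $f$ is
  $A$--linear then
  \begin{align*}
    (h\cdot f)(am)
    =\big(h_{(3)}S^{-1}(h_{(2)})\cdot a\big)\,h_{(4)}f(S^{-1}(h_{(1)})m)
    =a\,(h\cdot f)(m).
  \end{align*}
  The last assertion follows from
  $S^{-1}(h_{(2)})h_{(1)}=\varepsilon(h)1$.
\end{proof}

\begin{defn}
  An $A$--module $M$ is called split if the $A$--linear map
  $M\to M\otimes H$, $m\mapsto m\otimes1$, has an $A$--linear
  retraction.
\end{defn}

\begin{exm}\label{SplitExamples}
  Equivariant modules are split by Lemma~\ref{Equivariant}(1), because
  $\tau$ fixes $m\otimes1$.  For any $A$--module $Y$ the module
  $Y\otimes H$ is split, because the multiplication $H\otimes H\to H$
  is colinear.  If $H$ is cosemisimple then $k1$ is a direct summand of
  the comodule $H$, and every $A$--module is split.
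\end{exm}

\section{Essential extensions of modules with coefficients}
\label{EssentialSection}

We now prove the result on which the rest of the paper depends.  Recall
that a submodule is essential if it meets every non-zero submodule
non-trivially.  Finite direct sums and inverse images of essential
submodules are essential.

\begin{thm}[{\bf Essential extension theorem}]\label{Essential}
  Let $M$ be a split $A$--module which is essential in an $A$--module
  $M'$.  Then $M\otimes V$ is essential in $M'\otimes V$ for every
  coefficient comodule $V$.
\end{thm}

\begin{proof}
  Embed $V$ in some $H^d$.  Since
  $(M'\otimes V)\cap(M\otimes H^d)=M\otimes V$, it is enough to treat
  $V=H^d$.  Fix a finite dimensional subspace $X\subseteq M'$.  For a
  coefficient comodule $W$ we define
  \begin{align*}
    r(W)=\max\{\dim Y\mid Y\subseteq X\otimes W\text{ a subspace with }
      AY\cap(M\otimes W)=0\}.
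  \end{align*}
  Every element of $M'\otimes H^d$ lies in $X\otimes H^d$ for some $X$,
  so we must show that $r(H^d)=0$.  The number $r(W)$ depends only on
  the isomorphism class of $W$, and
  \begin{align}\label{Bound}
    r(W)\leq\dim X\cdot\dim W.
  \end{align}
  If $AY$ meets $M\otimes W$ trivially then the submodule $AY\otimes H$
  meets $M\otimes W\otimes H$ trivially.  It contains $Y\otimes H$, and
  therefore
  \begin{align}\label{Gain}
    r(W\otimes H)\geq N\,r(W).
  \end{align}

  Let $\bar H$ be the comodule $H/k1$.  We claim that for every $d$
  \begin{align}\label{NoLoss}
    r(\bar H^d)\geq r(H^d).
  \end{align}
  Consider the exact sequence of $A$--modules
  \begin{align*}
    0\longrightarrow (M')^d\xrightarrow{\ \iota\ }M'\otimes H^d
     \xrightarrow{\ \pi\ }M'\otimes\bar H^d\longrightarrow0.
  \end{align*}
  Choose $Y\subseteq X\otimes H^d$ which realizes $r(H^d)$, and let
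  \begin{align*}
    L=\iota^{-1}\big(AY\oplus(M\otimes H^d)\big)\supseteq M^d.
  \end{align*}
  Compose $\iota|_L$ with the projection onto $M\otimes H^d$, and then
  with a retraction $M\otimes H^d\to M^d$, which exists because $M$ is
  split.  We get an $A$--linear map $L\to M^d$ which is the identity on
  $M^d$.  Its kernel meets the essential submodule $M^d$ of $(M')^d$
  trivially.  So the kernel is zero and $L=M^d$.

  Now suppose $z\in AY$ and $\pi(z)\in M\otimes\bar H^d$.  Then
  $z=e+\iota(x)$ with $e\in M\otimes H^d$ and $x\in(M')^d$.  By
  definition $x\in L=M^d$.  Hence $z\in M\otimes H^d$, which forces
  $z=0$.  Thus $\pi$ is injective on $AY$, and $\pi(AY)=A\pi(Y)$ meets
  $M\otimes\bar H^d$ trivially.  Since
  $\pi(Y)\subseteq X\otimes\bar H^d$, this proves (\ref{NoLoss}).

  By Lemma~\ref{Formal}(3) we have $\bar H^d\otimes H\cong H^{(N-1)d}$.
  So (\ref{Gain}) and (\ref{NoLoss}) give
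  $r(H^{(N-1)d})\geq N\,r(H^d)$ for every $d$.  Iterating $s$ times and
  using (\ref{Bound}) we obtain
  \begin{align*}
    N^s\,r(H^d)\leq r\big(H^{(N-1)^sd}\big)\leq(N-1)^s\,dN\dim X.
  \end{align*}
  Letting $s$ tend to infinity we conclude that $r(H^d)=0$.
\end{proof}

We write $E(M)$ for the injective hull of an $A$--module $M$.

\begin{cor}\label{Torsion}
  Let $M$ be an equivariant module and $T$ be an $A$--module with
  $\Hom_A(T,E(M))=0$.  Then $\Hom_A(T\otimes V,E(M))=0$ for every
  coefficient comodule $V$.
\end{cor}

\begin{proof}
  By Theorem~\ref{Essential} and Lemma~\ref{Equivariant}(1), the module
  $E(M)\otimes V^*$ is an essential extension of $M^{\dim V}$.  So it
  embeds in $E(M)^{\dim V}$, and $\Hom_A(T,E(M)\otimes V^*)=0$.  Now
  use Lemma~\ref{Formal}(2).
\end{proof}

\begin{cor}\label{Shrink}
  Let $M$ be split and essential in $M'$, and let
  $f:T\otimes V\to M'$ be a morphism of $A$--modules.  Then there is an
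  essential submodule $T_0$ of $T$ with $f(T_0\otimes V)\subseteq M$.
\end{cor}

\begin{proof}
  Let $T_0$ be the inverse image of $M\otimes V^*$ under the adjoint
  map $T\to M'\otimes V^*$.  It is essential by
  Theorem~\ref{Essential}.  By naturality of the adjunction, the
  restriction of $f$ to $T_0\otimes V$ factors through $M$.
\end{proof}

\begin{rem}
  Suppose $H$ is cosemisimple and $T$ is simple.
  Corollary~\ref{Shrink} with $f$ the identity shows that $T\otimes V$
  has no proper essential submodule, so it is semisimple.  The Jacobson
  radical of $A$ therefore annihilates $T\otimes H$ for every simple
  $T$, which says that it is stable.  Compare \cite{LMS}, where this is
  proved for certain PI algebras.  The same observation shows that
  Theorem~\ref{Essential} needs $\dim H<\infty$.  Indeed, the
  cosemisimple Hopf algebra $\mathcal{O}(SL_2(\mathbb{C}))$ acts on
  $U(\mathfrak{sl}_2)$ in such a way that $T\otimes V$ is the usual
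  tensor product of representations.  The Verma module of highest
  weight $-1$ is simple, but its product with $\mathbb{C}^2$ is not
  semisimple.
\end{rem}

\section{Maximal and Martindale rings of quotients of module algebras}
\label{Quotients}

We recall some facts from \cite[Sections 8, 13 and 14]{Lam}.  An
$A$--module $T$ is called torsion if $\Hom_A(T,E(A))=0$.  Torsion
modules are closed under submodules, quotients and extensions.  A left
ideal $L$ is dense if $A/L$ is torsion.  A two-sided ideal is dense as
a left ideal if and only if its right annihilator is zero.  The maximal
left ring of quotients $\Qmax\supseteq A$ has the following properties:
(i) $\Qmax/A$ is torsion, (ii) if $Lq=0$ with $L$ dense and
$q\in\Qmax$ then $q=0$, and (iii) for $L$ dense, every $A$--linear map
$L\to A$ is the right multiplication by an element of $\Qmax$.

Let $\mathcal{F}$ be the set of ideals of $A$ whose left and right
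annihilators are zero.  The left and the symmetric Martindale rings of
quotients are the subrings
\begin{align*}
  Q&=\{q\in\Qmax\mid Iq\subseteq A\text{ for some }I\in\mathcal{F}\},\\
  Q_s&=\{q\in\Qmax\mid Iq+qI\subseteq A\text{ for some }I\in\mathcal{F}\}.
\end{align*}
The right-handed versions are obtained from $A^{op}$, which is a left
module algebra over $H^{cop}$.

\begin{thm}[{\bf Continuity theorem}]\label{Continuity}
  For a left or right ideal $L$ of $A$ let
  $L^\circ=\{a\in A\mid H\cdot a\subseteq L\}$.  If $L$ is a dense left
  (right) ideal then $L^\circ$ is a stable dense left (right) ideal
  contained in $L$.  If $I\in\mathcal{F}$ then $I^\circ\in\mathcal{F}$.
\end{thm}

\begin{proof}
  It is clear that $L^\circ$ is stable and contained in $L$.  Let $L$
  be a dense left ideal.  In the module $(A/L)\otimes H$ we have
  $a(\bar1\otimes h)=\overline{h_{(2)}\cdot a}\otimes h_{(1)}$.  So
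  $L^\circ$ is the annihilator of the subspace $\bar1\otimes H$.  Hence
  it is a left ideal, and $A/L^\circ$ embeds in $((A/L)\otimes H)^N$.
  This module is torsion by Corollary~\ref{Torsion} with $M=A$.  For
  right ideals we pass to $A^{op}$, and the last assertion follows from
  the first two.
\end{proof}

The passage from continuity to the extension of the action follows
\cite{Cohen, Montgomery:Biinvertible}.  It amounts to viewing $\Qmax$
as the union of the $H$--modules $\Hom_A(L,A)$.

\begin{thm}[{\bf Extension theorem}]\label{Extension}
  The action of $H$ on $A$ extends uniquely to a module algebra
  structure on each of $\Qmax$, $Q$ and $Q_s$, and on their
  right-handed versions.
\end{thm}

\begin{proof}
  Let $q\in\Qmax$.  By Theorem~\ref{Continuity} there is a stable dense
  left ideal $L$ with $Lq\subseteq A$.  The set of all $q$ with this
  property is $\Hom_A(L,A)$, which is an $H$--module by
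  Lemma~\ref{Equivariant}(2).  Explicitly, $h\cdot q$ is determined by
  \begin{align}\label{Action}
    a(h\cdot q)=h_{(2)}\cdot\big((S^{-1}(h_{(1)})\cdot a)q\big)
    \qquad\text{for }a\in L.
  \end{align}
  These structures are compatible with shrinking $L$.  So $\Qmax$ is an
  $H$--module, and the case $L=A$ shows that the action extends the one
  on $A$.  Equation~(\ref{Action}) holds in every module algebra, which
  proves uniqueness for all three rings.

  By Lemma~\ref{Equivariant}(2) we have
  $h\cdot(aq)=(h_{(1)}\cdot a)(h_{(2)}\cdot q)$ for $a\in L$.  Let
  $p\in\Qmax$.  Since $\Qmax/L$ is torsion, there is a stable dense
  left ideal $L'$ with $L'p\subseteq L$.  Then $L'pq\subseteq A$, and
  for $b\in L'$
  \begin{align*}
    h\cdot(bpq)=(h_{(1)}\cdot(bp))(h_{(2)}\cdot q)
      =(h_{(1)}\cdot b)(h_{(2)}\cdot p)(h_{(3)}\cdot q).
  \end{align*}
  Substituting this in (\ref{Action}) for the element $pq$ we get, for
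  $a\in L'$,
  \begin{align*}
    a(h\cdot(pq))
    =\big(h_{(2)}S^{-1}(h_{(1)})\cdot a\big)(h_{(3)}\cdot p)(h_{(4)}\cdot q)
    =a(h_{(1)}\cdot p)(h_{(2)}\cdot q).
  \end{align*}
  Hence $\Qmax$ is a module algebra.

  If $q\in Q$ then we can take $L$ to be a stable ideal
  $I\in\mathcal{F}$, and $I(h\cdot q)\subseteq A$ by (\ref{Action}).
  If $q\in Q_s$ we can also arrange $qI\subseteq A$, and then
  $(h\cdot q)a=h_{(1)}\cdot\big(q(S(h_{(2)})\cdot a)\big)$ lies in $A$
  for $a\in I$.  So $Q$ and $Q_s$ are stable.  For the right-handed
  versions we pass to $A^{op}$.
\end{proof}

\section{Bimodules and X--outer actions on prime algebras}
\label{Outer}

From now on $A$ is prime.  Then $\mathcal{F}$ consists of all non-zero
ideals, and each of them contains a non-zero stable ideal by
Theorem~\ref{Continuity}.  The centralizer of $A$ in $Q$ is the
extended centroid $K$.  It is a field, and it is the center of both $Q$
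and $Q_s$.

By Theorem~\ref{Extension} we can form the smash product $B=Q\#H$.  It
is generated by $Q$ and $H$ subject to $hq=(h_{(1)}\cdot q)h_{(2)}$, and
a basis of $H$ is a basis of $B$ as a left and as a right $Q$--module.
So a non-zero ideal of $A$ has zero left and right annihilators in $B$,
and every left $A$--linear map from such an ideal to $A\#H$ is the
right multiplication by an element of $B$.  The algebra $B$ acts on $Q$
by $(qh)\cdot x=q(h\cdot x)$, and it is a right $H$--comodule algebra
under $qh\mapsto qh_{(1)}\otimes h_{(2)}$.  These structures are
related by
\begin{align}\label{Commute}
  \beta q=(\beta_{(0)}\cdot q)\beta_{(1)}
  \qquad\text{for }\beta\in B,\ q\in Q.
\end{align}
For a subalgebra $U\subseteq A$ we write $C(U)$ for its centralizer in
$B$.  It is a comodule subalgebra, since the elements of $U$ are
coinvariant.

Since $qS(h)=S(h_{(1)})(h_{(2)}\cdot q)$, the map
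\begin{align*}
  \theta:Q\otimes H\to B,\qquad\theta(q\otimes h)=S(h)q
\end{align*}
is an isomorphism of $Q$--bimodules.  Here the left action on
$Q\otimes H$ is the twisted one, and the right action is the
multiplication on the first factor.  For a stable ideal $I$ of $A$, the
map $\theta$ identifies $I\otimes H$ with $HI=IH$.  Our first lemma
computes the morphisms between such bimodules.

\begin{lem}\label{Morphisms}
  Let $U$ be a subalgebra and $I$ be a non-zero stable ideal of $A$.
  Every morphism of $(A,U)$--bimodules $f:IH\to A\#H$ has the form
  $f(x)=x_{(0)}\psi(x_{(1)})$ for a linear map $\psi:H\to C(U)$.
\end{lem}

\begin{proof}
  Left linearity gives a linear map $\varphi:H\to B$ with
  $f(ah)=a\varphi(h)$ for $a\in I$.  Right linearity gives
  $\varphi(h)u=(h_{(1)}\cdot u)\varphi(h_{(2)})$ for $u\in U$.  Let
  $\psi(h)=S(h_{(1)})\varphi(h_{(2)})$.  Then
  $\varphi(h)=h_{(1)}\psi(h_{(2)})$, and
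  $\psi(h)u=S(h_{(1)})(h_{(2)}\cdot u)\varphi(h_{(3)})=u\psi(h)$.
\end{proof}

\begin{defn}
  A subalgebra $U\subseteq A$ is called large if every non-zero
  $(A,U)$--subbimodule of $A$ contains a non-zero ideal of $A$.  For
  instance $A$ itself is large.
\end{defn}

\begin{lem}\label{Projection}
  Let $U$ be large and $Y$ be an $(A,U)$--subbimodule of $A\otimes H$.
  Then there are a non-zero stable ideal $I$ and a morphism of
  $(A,U)$--bimodules
  \begin{align*}
    p:I\otimes H\otimes H\to Y\otimes H
  \end{align*}
  which is the identity on $(I\otimes H\otimes H)\cap(Y\otimes H)$, and
  in particular on $IY\otimes H$.
\end{lem}

\begin{proof}
  We view $(A,U)$--bimodules as modules over the $H$--module algebra
  $A\otimes U^{op}$, where $H$ acts on the first factor only.  The
  module $M=Y\otimes H$ is split by Example~\ref{SplitExamples}.  Its
  inclusion in its injective hull $M'$ extends to a morphism
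  $f:A\otimes(H\otimes H)\to M'$.  By Corollary~\ref{Shrink} there is a
  non-zero subbimodule $T_0\subseteq A$ with
  $f(T_0\otimes H\otimes H)\subseteq M$.  As $U$ is large, $T_0$
  contains a non-zero ideal, and hence a non-zero stable ideal $I$.
  Let $p$ be the restriction of $f$.  Finally, $IY$ is contained in
  $Y\cap(I\otimes H)$ because $I$ is stable.
\end{proof}

\begin{defn}[\cite{Milinski}]
  The action of $H$ on $A$ is called X--outer if the centralizer of $A$
  in $Q_s\#H$ is $K$.
\end{defn}

\begin{rem}\label{Symmetry}
  The condition is equivalent to $C(A)=K$.  Indeed, write $c\in C(A)$
  as $\sum_ih_ip_i$ where $\{h_i\}$ is a basis of $H$ and $p_i\in Q$.
  For a suitable non-zero ideal $I$ we have $cI=Ic\subseteq A\#H$, so
  $p_iI\subseteq A$ and $p_i\in Q_s$.  The condition is also left-right
  symmetric.  The symmetric ring of quotients of $A^{op}$ is
  $Q_s^{op}$, and there is an anti-isomorphism
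  $Q_s\#H\to Q_s^{op}\#H^{cop}$ which is the identity on $Q_s$ and
  $S^{-1}$ on $H$.  Thus each statement we prove about X--outer actions
  has a mirror image, obtained by applying it to $A^{op}$ and $H^{cop}$.
\end{rem}

\begin{lem}\label{Scalar}
  Assume the action is X--outer, and let $I$ be a non-zero stable
  ideal.  Let $W$ be a comodule isomorphic to some $H^d$.  Then every
  morphism of $A$--bimodules $f:I\otimes W\to A\otimes W$ is the
  restriction of $id_Q\otimes_Kf_K$, for a $K$--linear and
  $H$--colinear endomorphism $f_K$ of $K\otimes W$.  Moreover, $K$ is
  stable.
\end{lem}

\begin{proof}
  By writing $f$ as a matrix we may assume $W=H$.  The coaction sends
  $S(h)a$ to $S(h_{(2)})a\otimes S(h_{(1)})$.  So
  Lemma~\ref{Morphisms}, read through $\theta$, says that
  \begin{align*}
    f(a\otimes h)=a\chi(h_{(1)})\otimes h_{(2)}
  \end{align*}
  where $\chi=\psi S$ takes values in $C(A)=K$.  This is the first
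  assertion.  Given $c\in K$, choose $I$ with $cI\subseteq A$ and let
  $f$ be the left multiplication by $c$ on $IH$.  Then
  $(h_{(2)}\cdot c)a\otimes h_{(1)}=a\chi(h_{(1)})\otimes h_{(2)}$ for
  $a\in I$.  Applying $\varepsilon$ to the second factor we get
  $(h\cdot c-\chi(h))I=0$, and so $h\cdot c\in K$.
\end{proof}

\begin{prop}\label{Ideals}
  Assume the action is X--outer.  Every non-zero left ideal $Y$ of
  $A\#H$ with $YA\subseteq Y$ contains a non-zero ideal of $A$.  So
  does every non-zero right ideal $Y$ with $AY\subseteq Y$.
\end{prop}

\begin{proof}
  By Remark~\ref{Symmetry} it is enough to prove the first statement.
  View $Y$ in $A\otimes H$ via $\theta$ and let
  \begin{align*}
    Y_K=\{w\in K\otimes H\mid wJ\subseteq Y
      \text{ for some non-zero ideal $J$ of $A$}\}.
  \end{align*}
  For $c\in K$ and a non-zero ideal $J$ there is a non-zero ideal $J'$
  with $cJ'\subseteq J$.  Hence $Y_K$ is a $K$--subspace.  Take $I$ and
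  $p$ from Lemma~\ref{Projection} with $U=A$.  Since
  $H\otimes H\cong H^N$, Lemma~\ref{Scalar} shows that $p$ comes from a
  $K$--linear and colinear endomorphism $p_K$ of $K\otimes H\otimes H$.
  It is non-zero because $IY\neq0$.

  We claim that the image of $p_K$ is $Y_K\otimes H$.  Given
  $w\in K\otimes H\otimes H$, choose a non-zero ideal $J$ with
  $wJ\subseteq I\otimes H\otimes H$.  Then
  $p_K(w)J=p(wJ)\subseteq Y\otimes H$, so $p_K(w)\in Y_K\otimes H$.  If
  $w\in Y_K\otimes H$ we can also arrange $wJ\subseteq Y\otimes H$.
  Then $(p_K(w)-w)J=0$, so $p_K(w)=w$.  This proves the claim.

  Thus $Y_K\neq0$, and
  $Y_K\otimes1=(Y_K\otimes H)\cap(K\otimes H\otimes1)$ is a subcomodule.
  In other words, $Y_K$ is a non-zero right coideal of the Hopf
  $K$--algebra $K\otimes H$.  It is also a right ideal, because under
  $\theta$ the left multiplication by $S(g)$, $g\in H$, becomes
  $q\otimes h\mapsto q\otimes hg$.  The identity
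  $w=\varepsilon(w_{(1)})w_{(2)}$ shows that $\varepsilon$ is non-zero
  on $Y_K$, and $\varepsilon(w)1=w_{(1)}S(w_{(2)})$ lies in $Y_K$ for
  $w\in Y_K$.  Therefore $1\otimes1\in Y_K$, which is the assertion.
\end{proof}

Fix a non-zero left integral $t\in H$.  We have $tH=kt$ and
$t\cdot A\subseteq A^H$.  In $A\#H$ the elements of $A^H$ commute with
$H$, and
\begin{align}\label{Trace}
  hat=(h\cdot a)t,\qquad tat=t\,(t\cdot a)
  \qquad\text{for }h\in H,\ a\in A.
\end{align}

\begin{thm}\label{Structure}
  Assume the action is X--outer.  Then
  \begin{enumerate}
  \item $A\#H$ is prime, and if $\beta\in B$ satisfies $\beta\cdot I=0$
    for a non-zero ideal $I$ of $A$ then $\beta=0$.
  \item Every subalgebra $U$ with $A^H\subseteq U\subseteq A$ is large
    and prime.
  \item The centralizer of $A^H$ in $Q$ is $K$, and $C(A^H)=K\#H$.
  \end{enumerate}
\end{thm}

\begin{proof}
  (1) By Proposition~\ref{Ideals} every non-zero ideal of $A\#H$
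  contains a non-zero ideal of $A$, so $A\#H$ is prime.  For the second
  assertion we may assume $I$ is stable.  The annihilator of the
  $A\#H$--module $I$ is an ideal which meets $A$ trivially, so it is
  zero.  It contains $J\beta$ for some non-zero ideal $J$, and hence
  $\beta=0$.

  (2) Let $L$ be a non-zero $(A^H,A)$--subbimodule of $A$.  By
  (\ref{Trace}), $AtL$ is a non-zero left ideal of $A\#H$.  It is also
  a right $A$--module, so it contains a non-zero ideal $J$ of $A$.
  Then
  \begin{align*}
    tJ\subseteq tAtL=t\,(t\cdot A)L\subseteq tL.
  \end{align*}
  Since $a\mapsto ta$ is injective, $J\subseteq L$.  The mirror image
  of this statement says that $A^H$ is large, and then so is $U$.  If
  $\mathfrak{a}$ and $\mathfrak{b}$ are non-zero ideals of $U$, then
  $A\mathfrak{a}$ and $\mathfrak{b}A$ both contain non-zero ideals of
  $A$.  Hence $\mathfrak{a}\mathfrak{b}\neq0$.

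  (3) Let $q\in Q$ commute with $A^H$, and choose a non-zero ideal $I$
  with $Iq\subseteq A$.  Since $tAH=tHA=tA$, the $A$--bimodule $ItA$ is
  a non-zero right ideal of $A\#H$.  So it contains a non-zero ideal
  $J$ of $A$.  Write $a\in J$ as $\sum_ia_itb_i$ with $a_i\in I$ and
  $b_i\in A$, and let $f(a)=\sum_ia_iqtb_i\in A\#H$.  For $x\in A$ we
  have
  \begin{align*}
    f(a)\cdot x=\sum_ia_iq\,(t\cdot(b_ix))=\sum_ia_i(t\cdot(b_ix))\,q=axq.
  \end{align*}
  By (1), this formula shows that $f(a)$ depends only on $a$ and that
  $f:J\to A\#H$ is a morphism of $A$--bimodules.  So $f(a)=ac$ for some
  $c\in C(A)=K$.  Taking $x=1$ we get $J(c-q)=0$, and $q=c\in K$.
  Finally, if $\{h_i\}$ is a basis of $H$ then $\sum_iq_ih_i$ commutes
  with $A^H$ if and only if every $q_i$ does.
\end{proof}

\section{The Galois correspondence and free algebras}
\label{Correspondence}

Up to and including Theorem~\ref{Galois}, we assume that $A$ is prime
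and the action is X--outer.  We write $D=K\#H$.  By
Theorem~\ref{Structure}(3), if $A^H\subseteq U\subseteq A$ then $C(U)$
is a right $H$--comodule subalgebra of $D$ containing $K$.

\begin{defn}
  For a right $H$--comodule subalgebra $\Lambda$ of $D$ containing $K$,
  let $A^\Lambda$ be the centralizer of $\Lambda$ in $A$, and let
  $\Lambda^+=\{\lambda\in\Lambda\mid\lambda\cdot1=0\}$.  A subalgebra
  $U\subseteq A$ is called rationally complete if it contains every
  $a\in A$ such that $\mathfrak{a}a\subseteq U$ for some non-zero ideal
  $\mathfrak{a}$ of $U$.
\end{defn}

Note that $A^H\subseteq A^\Lambda$, that $\Lambda=K\oplus\Lambda^+$, and
that
\begin{align}\label{Invariants}
  A^\Lambda=\{a\in A\mid\Lambda^+\cdot a=0\}.
\end{align}
Indeed, if $a$ commutes with $\lambda$ then
$\lambda\cdot a=a(\lambda\cdot1)$.  Conversely, if $\Lambda^+\cdot a=0$
then this equality holds for all $\lambda\in\Lambda$, and
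(\ref{Commute}) gives
$\lambda a=a(\lambda_{(0)}\cdot1)\lambda_{(1)}=a\lambda$.

\begin{prop}\label{ClosureU}
  Let $U$ be a subalgebra with $A^H\subseteq U\subseteq A$, and let
  $\bar U=A^{C(U)}$.  Then $U$ contains a non-zero ideal of $\bar U$.
\end{prop}

\begin{proof}
  Since $U$ is large, we can apply Lemma~\ref{Projection} to the
  bimodule $Y=AtU$, viewed in $A\otimes H$ via $\theta$.  Using
  $H\otimes H\cong H^N$, write the resulting morphism $p$ as a matrix
  of morphisms $IH\to A\#H$.  By Lemma~\ref{Morphisms} each entry has
  the form $x\mapsto x_{(0)}\psi(x_{(1)})$ with
  $\psi(H)\subseteq C(U)$.  As $\bar U$ commutes with $C(U)$, the
  morphism $p$ is right $\bar U$--linear as a map into
  $A\otimes H\otimes H$.  So for $y\in IY$ and $u\in\bar U$ we have
  \begin{align*}
    yu\otimes1=p(y\otimes1)u=p(yu\otimes1)\in Y\otimes H.
  \end{align*}
  In particular $It\bar U\subseteq AtU$.  Multiplying on the left by
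  $t$ and using (\ref{Trace}) we get $t\,(t\cdot I)\bar U\subseteq tU$,
  that is, $(t\cdot I)\bar U\subseteq U$.

  The anti-isomorphism of Remark~\ref{Symmetry} preserves centralizers,
  so $\bar U$ does not change when we pass to $A^{op}$ and $H^{cop}$.
  Hence $\bar U(t\cdot I')\subseteq U$ for some non-zero ideal $I'$ as
  well.  The sets $t\cdot I$ and $t\cdot I'$ are ideals of the prime
  algebra $A^H$, and they are non-zero by Theorem~\ref{Structure}(1).
  So $\bar U(t\cdot I')(t\cdot I)\bar U$ is a non-zero ideal of
  $\bar U$ contained in $U$.
\end{proof}

For the other direction we use the following case of Skryabin's
freeness theorem \cite[Theorem 3.5 and Proposition 3.7]{Skryabin}.
\emph{Let $\Lambda$ be a finite dimensional right comodule algebra over
a finite dimensional Hopf algebra.  Assume some maximal ideal
$\mathfrak{m}$ of $\Lambda$ contains no non-zero ideal which is a
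subcomodule.  Let $M$ be a right $\Lambda$--module with a compatible
right coaction.  Then $M$ is projective, and it is free as soon as
$M/M\mathfrak{m}$ is free over $\Lambda/\mathfrak{m}$.}  In particular,
if $M$ is finite dimensional then $M^l$ is free for some $l\geq1$.

\begin{prop}\label{ClosureLambda}
  For every right $H$--comodule subalgebra $\Lambda$ of $D$ containing
  $K$ we have $C(A^\Lambda)=\Lambda$.
\end{prop}

\begin{proof}
  Let $\Gamma=C(A^\Lambda)\supseteq\Lambda$.  Suppose $\eta\in D$
  satisfies $\Lambda^+\eta=0$.  Choose a non-zero stable ideal $I$ with
  $\eta\cdot I\subseteq A$.  By (\ref{Invariants}) we have
  $\eta\cdot I\subseteq A^\Lambda\subseteq A^\Gamma$, and so
  $(\Gamma^+\eta)\cdot I=0$.  By Theorem~\ref{Structure}(1) we get
  $\Gamma^+\eta=0$.

  We deduce that $D\Gamma^+=D\Lambda^+$.  Let $\nu\in H^*$ be a
  non-zero integral, $h_{(1)}\nu(h_{(2)})=\nu(h)1$.  The formula
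  $\nu(ch)=c\nu(h)$ extends it to a morphism of $K$--bimodules
  $\nu:D\to K$.  The form $\nu(gh)$ is non-degenerate on $H$.  So
  $\nu(\xi\eta)$ is a perfect pairing between $D$ as a left and $D$ as
  a right vector space over $K$.  If $\xi\notin D\Lambda^+$, there is
  $\eta$ with $\nu(D\Lambda^+\eta)=0$ and $\nu(\xi\eta)\neq0$.  Then
  $\Lambda^+\eta=0$ and $\xi\eta\neq0$, so $\xi\notin D\Gamma^+$ by the
  previous paragraph.

  It remains to recover the dimension of $\Lambda$ from $D\Lambda^+$.
  The field $K$ is a simple module over the Artinian ring $D$, with
  endomorphism ring $F=K^H$.  So $K$ is finite dimensional over $F$.
  The field $F$ is central and coinvariant in $D$, and therefore
  $\Lambda$ and $D$ are finite dimensional comodule algebras over the
  Hopf $F$--algebra $F\otimes H$.  The annihilator $\mathfrak{m}$ of
  the simple $\Lambda$--module $K\cong\Lambda/\Lambda^+$ is a maximal
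  ideal.  It contains no non-zero subcomodule, since
  $\lambda=(\lambda_{(0)}\cdot1)\lambda_{(1)}$.  By Skryabin's theorem
  $D^l\cong\Lambda^m$ as right $\Lambda$--modules for some $l,m\geq1$.
  Tensoring with $K$ over $\Lambda$ gives $(D/D\Lambda^+)^l\cong K^m$
  as $F$--vector spaces.  Thus
  \begin{align*}
    \dim_F\Lambda\cdot\dim_F(D/D\Lambda^+)=\dim_FK\cdot\dim_FD.
  \end{align*}
  The same formula holds for $\Gamma$.  Hence
  $\dim_F\Gamma=\dim_F\Lambda$ and $\Gamma=\Lambda$.
\end{proof}

\begin{thm}[{\bf Galois correspondence}]\label{Galois}
  Let $H$ be a finite dimensional Hopf algebra with an X--outer action
  on a prime algebra $A$ with extended centroid $K$.  Then
  $U\mapsto C(U)$ and $\Lambda\mapsto A^\Lambda$ are mutually inverse,
  inclusion reversing bijections between the rationally complete
  subalgebras of $A$ containing $A^H$ and the right $H$--comodule
  subalgebras of $K\#H$ containing $K$.
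\end{thm}

\begin{proof}
  We first check that $A^\Lambda$ is rationally complete.  Suppose
  $\mathfrak{a}a\subseteq A^\Lambda$ for a non-zero ideal
  $\mathfrak{a}$ of $A^\Lambda$.  Then
  $A\mathfrak{a}(a\lambda-\lambda a)=0$ for every $\lambda\in\Lambda$.
  Since $A^\Lambda$ is large, $A\mathfrak{a}$ contains a non-zero ideal
  of $A$, and so $a\in A^\Lambda$.  By
  Proposition~\ref{ClosureLambda} we have $C(A^\Lambda)=\Lambda$.
  Conversely, let $U\supseteq A^H$ be rationally complete.  The ideal
  $\mathfrak{a}$ of $\bar U$ given by Proposition~\ref{ClosureU} is an
  ideal of $U$ with $\mathfrak{a}\bar U\subseteq U$.  Hence
  $A^{C(U)}=\bar U=U$.
\end{proof}

We finish with linear actions on free algebras.  The next result is due
to Kharchenko \cite{Kharchenko:Free} for groups, and to Ferreira,
Murakami and Paques \cite{FMP} for pointed Hopf algebras.  We use
Kharchenko's theorem that a free algebra on at least two generators is
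equal to its symmetric ring of quotients
\cite{Kharchenko:Free, Passman:Symmetric}.  In particular its extended
centroid is $k$.

\begin{thm}[{\bf Galois correspondence for free algebras}]\label{Free}
  Let $P$ be an $H$--module of dimension at least two whose tensor
  algebra $A=T(P)$ is a faithful $H$--module.  Then the action on $A$
  is X--outer, and $\Lambda\mapsto A^\Lambda$ is a bijection from the
  right coideal subalgebras of $H$ to the free subalgebras of $A$
  containing $A^H$.
\end{thm}

\begin{proof}
  The centralizer of $A$ in $Q_s\#H=A\#H$ is a graded subalgebra
  $\bigoplus_nC_n$, and each $C_n$ is a subcomodule.  Let $c\in C_n$
  and $x=c\cdot1$.  Then $c\cdot a=ax$ for all $a\in A$.  If $n=0$,
  faithfulness gives $c\in k$.  Suppose $n\geq1$ and $x\neq0$.  For
  $j\geq1$ write $c^j=\sum_{i=1}^Nx_ih_i$ with
  $x_i\in P^{\otimes nj}$ and $h_i\in H$.  Then
  \begin{align*}
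    a\otimes x^j=\sum_{i=1}^Nx_i\otimes(h_i\cdot a)
    \qquad\text{for all }a\in P^{\otimes nj}.
  \end{align*}
  So the $N$ elements $x_i$ span $P^{\otimes nj}$, which is impossible
  for large $j$.  Hence $C_n\cdot1=0$, and $C_n=0$ by (\ref{Commute}).
  Thus the action is X--outer, with $D=H$.

  The subalgebra $U=A^\Lambda$ is graded.  Let $U_+$ be its part of
  positive degree.  Graded right ideals of $A$ are free graded modules,
  so $U_+A$ has a basis of homogeneous elements $u_i\in U_+$.  If
  $\sum_iu_ia_i\in U$ and $\lambda\in\Lambda^+$ then
  $\sum_iu_i(\lambda\cdot a_i)=0$, so every $a_i$ lies in $U$ by
  (\ref{Invariants}).  Hence $U_+=\bigoplus_iu_iU$.  Induction on the
  degree shows that the monomials in the $u_i$ form a basis of $U$,
  i.e. $U$ is free.

  Conversely, let $U\supseteq A^H$ be a free subalgebra.  If $U$ were
  commutative, Theorem~\ref{Structure}(3) would give first $U=A^H=k$
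  and then $A=k$.  So $U$ has at least two free generators.  Let
  $\mathfrak{a}\subseteq U$ be a non-zero ideal of $\bar U$, and let
  $a\in\bar U$.  Since $\mathfrak{a}a+a\mathfrak{a}\subseteq U$, the
  right multiplication by $a$ on $\mathfrak{a}$ defines an element $q$
  of the symmetric ring of quotients of $U$, which is $U$ itself.  Then
  $\mathfrak{a}(a-q)=0$ in the domain $A$, so $a\in U$.  Therefore
  $U=A^{C(U)}$, and the result follows from Theorem~\ref{Galois}.
\end{proof}

\begin{rem}
  The hypothesis of Theorem~\ref{Free} holds for $P=H\oplus k$.  So
  every finite dimensional Hopf algebra has actions to which
  Theorem~\ref{Galois} applies.  These examples are not Goldie rings
  and satisfy no polynomial identity.
\end{rem}

\end{document}
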